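\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}\par\smallskip}

\begin{document}

\title[Sharp a priori estimates for the $p$-Laplacian]
{Sharp a priori estimates for almost critical equations involving the $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
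We prove uniform $L^\infty$ bounds for the positive solutions of $-\Delta_pu=f(u)$, $1<p<N$, that vanish on the boundary of an arbitrary bounded $C^2$ domain. The nonlinearity is nonnegative and superlinear, and satisfies the Pohozaev sign condition at infinity together with mild regularity hypotheses. If $N\ge p^2$, the subcriticality $f(s)=o(s^{p^*-1})$ is then enough. If $N<p^2$ it is not, and we find the necessary and sufficient condition. In particular $f(s)=s^{p^*-1}/[\ln(e+s)]^\alpha$ is covered for every $\alpha>0$.
\end{abstract}

\maketitle

\section{Introduction and statement of the results.}

Let $1<p<N$ and let $\Omega\subset\R^N$ be a bounded domain of class $C^2$, not necessarily convex. We ask for which $f$ the weak solutions $u\in C^1(\overline\Omega)$ of
\begin{equation}\label{P}
\begin{cases}
-\Delta_pu=f(u)&\text{in }\Omega,\\
u>0&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega
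\end{cases}
\end{equation}
form a bounded subset of $L^\infty(\Omega)$. We write
\[
p^*=\frac{Np}{N-p},\qquad p_*=\frac{(N-1)p}{N-p},\qquad F(s)=\int_0^sf,\qquad G(s)=p^*F(s)-sf(s).
\]

For $p=2$ there are two classical approaches. Gidas and Spruck \cite{GiSp1,GiSp2} rescale and apply Liouville theorems, which requires $f$ to resemble a subcritical power; see \cite{So,QuSo} for recent extensions beyond powers. De Figueiredo, Lions and Nussbaum \cite{DLN} combine moving planes with the Pohozaev identity. They take $f$ superlinear with $f(s)=o(s^{2^*-1})$, and either $\Omega$ convex or $f(s)/s^{2^*-1}$ nonincreasing. They also need a technical lower bound for $G$, which they conjectured to be superfluous. Castro and Pardo \cite{CaPa} weakened that bound.

For $p\ne2$, growth of subcritical power type was treated by Azizieh and Cl\'ement \cite{AzCl}, Ruiz \cite{Ru} and Zou \cite{Zou}. Damascelli and Pardo \cite[Theorem 1.4]{DaPa} went beyond powers in strictly convex domains. Their model nonlinearity is
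\begin{equation}\label{model}
f(s)=\frac{s^{p^*-1}}{[\ln(e+s)]^\alpha},
\end{equation}
with $\alpha>p/(N-p)$, and we know of no later improvement of this range. On the local side, Zhang \cite{Zh} has recently classified the entire solutions and proved a Harnack inequality of Schoen type when $f(s)/s^{p^*-1}$ is nonincreasing and lies between two positive constants (see \cite{LiZh} for $p=2$, and \cite{Le} for anisotropic operators). That class does not contain \eqref{model}.

Let $\lambda_1$ be the first Dirichlet eigenvalue of $-\Delta_p$ in $\Omega$. Our standing hypotheses are the following.
\begin{itemize}
\item[$H_1)$] $f:[0,\infty)\to[0,\infty)$ is continuous, and as $s\to0^+$ the quotient $f(s)/s^{p-1}$ either stays bounded or tends to $+\infty$.
\item[$H_2)$] $\liminf_{s\to\infty}f(s)/s^{p-1}>\lambda_1$.
\item[$H_3)$] There are $s_0,c_0>0$ such that $0<c_0F(s)\le sf(s)\le p^*F(s)$ for $s\ge s_0$.
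\end{itemize}
The lower bound in $H_3)$ holds for instance if $f$ is nondecreasing, and the upper bound says that $G\ge0$. We put
\[
K(s)=\frac{F(s)}{s^{p_*}},\qquad \Gamma(s)=\int_{s_0}^s\frac{G(t)}{t^{p_*}}\,dt,\qquad
\theta=\max\Big\{0,\frac{p^2-N}{p(p-1)}\Big\}\in[0,1).
\]

\begin{theorem}[General criterion]\label{T1}
Assume $H_1)$--$H_3)$ and
\begin{itemize}
\item[$H_4)$] $\displaystyle\lim_{s\to\infty}\frac{1+\Gamma(s)}{K(s)^\theta}=+\infty$.
\end{itemize}
Then there is $C=C(p,\Omega,f)$ such that every solution of \eqref{P} satisfies $u\le C$ in $\Omega$.
\end{theorem}

\begin{theorem}[Case $N\ge p^2$]\label{T2}
Let $N\ge p^2$ and assume $H_1)$--$H_3)$. If $f(s)/s^{p^*-1}\to0$ as $s\to\infty$, then the conclusion of Theorem \ref{T1} holds.
\end{theorem}

\begin{theorem}[Case $N<p^2$]\label{T3}
Let $N<p^2$. Let $f\ge0$ be locally Lipschitz in $[0,\infty)$ and satisfy $H_3)$. Suppose that $f(s)=O(s^{p-1})$ as $s\to0^+$, and that $f(s)/s^{p-1}\to\infty$ and $f(s)/s^{p^*-1}\to0$ as $s\to\infty$. Then the solutions of \eqref{P} are a priori bounded in every bounded $C^2$ domain if and only if $H_4)$ holds. If $H_4)$ fails, every sufficiently small ball carries an unbounded sequence of radial solutions.
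\end{theorem}

Theorem \ref{T1} applies to \eqref{model} for all $\alpha>0$ (Example \ref{E1}). When $N<p^2$, condition $H_4)$ can fail even if $f(s)/s^{p^*-1}$ decreases to zero (Example \ref{E2}). So for $p=2$ the conjecture of \cite{DLN} is false in dimension $3$, while in dimensions $N\ge4$ it is true, in all domains, for nonlinearities satisfying $H_1)$ and $H_3)$. The threshold $N=p^2$ is familiar from the Brezis--Nirenberg problem \cite{BrNi,GuVe}.

\begin{remark}
The hypotheses of \cite[Theorem 1.4]{DaPa} include, for large $s$ and some positive nonincreasing $H$,
\[
G\ge cH\,sf,\qquad f=o\big(s^{p^*-1}H^{p/(N-p)}\big),\qquad \max_{[0,s]}f\le Cf(s).
\]
They imply $H_3)$, $f=o(s^{p^*-1})$ and $G/(F/s^p)^{N/p}\to\infty$. Integrating over $[s/2,s]$ gives $\Gamma/K^{N/p}\to\infty$. This implies $H_4)$ if $N<p^2$, and if $N\ge p^2$ Theorem \ref{T2} applies. Thus, besides removing convexity, we lower the exponent $N/p$ to its optimal value $\theta$.

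For bounded values of $s$ we drop the Lipschitz condition, but we leave out two cases admitted in \cite{DaPa}: a change of sign of $f$ when $p\le2$, and unbounded oscillation of $f(s)/s^{p-1}$ at $0$ when $p>2$. We do not claim that $H_3)$ is necessary.
\end{remark}

The interior estimates rest on a differential identity of Obata type. Such identities were developed in \cite{GiSp1,SeZo} and, in the variables used here, in \cite{CFR,CMR,Ou,Zh}. For $p=2$, the weighted primitive of $f$ in Lemma \ref{LPhi} appears in \cite{QuSo}. The device that we believe to be new is to evaluate the cut-off function at the \emph{centre of the Aubin--Talenti profile that osculates $u$}, rather than at $x$. The cut-off error then becomes quadratic in the defect of the identity and can be absorbed.

Near the boundary there is no Kelvin transform. We use instead a Rellich identity with a vector field that is frozen on the peaks of $u$, in the spirit of the safe regions of \cite{DeSo}. This reduces the problem to $p$-harmonic functions with poles in a half-space, which we exclude by a reflection argument (compare \cite{FMS}).

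Section 2 collects the tools. Theorems \ref{T1} and \ref{T2} are proved in Section 3, and Theorem \ref{T3} in Section 4.

\section{Preliminaries}

\subsection{Notation and known results.}
Put $A(\xi)=|\xi|^{p-2}\xi$, $p'=p/(p-1)$, and
\[
\beta=\frac{N-p}{p-1},\qquad\gamma=\frac N\beta=p_*-1,\qquad\text{so that}\qquad p_*=p+\frac p\beta=\frac{N+\beta}\beta,\quad p^*=p'\gamma .
\]
One has $\gamma>p$ exactly when $N<p^2$, and then $\theta=(\gamma-p)\beta/p$. The constants $c,C>0$ never depend on the solution, and $\approx$ denotes equality up to such constants. Since $(F/s^{p^*})'=-G/s^{p^*+1}$, the function $F/s^{p^*}$ is nonincreasing for $s\ge s_0$. In that range $F(2s)\approx F(s)\approx sf(s)\le Cs^{p^*}$.

We use the following facts.
\begin{itemize}
\item[(a)] Bounds for $u$ and $\Delta_pu$ in $L^\infty$ give interior $C^{1,\alpha}$ bounds for $u$ \cite{DiB,To}, and then $A(\nabla u)\in W^{1,2}_{loc}$ \cite{CiMa}. A $p$-harmonic function is real analytic where its gradient does not vanish \cite{Lew}.
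\item[(b)] If $u>0$ and $-\Delta_pu\ge0$ in $B_{2R}$, and $0<t<\gamma$, then $\int_{B_R}u^t\le CR^N\inf_{B_R}u^t$. If moreover $-\Delta_pu\le R^{-p}u^{p-1}$, then the Harnack inequality holds in smaller balls \cite{Tr}.
\item[(c)] If $u>0$ solves $-\Delta_pu=f(u)$ and $0\le\phi\in C_c^1$, then $\int f(u)u^{1-p}\phi^p\le\int|\nabla\phi|^p$ \cite{AlHu}.
\item[(d)] For a $C^1$ solution, the tensor $T=T_0(\nabla u)+F(u)I$ is divergence free, where $T_0(\xi)=A(\xi)\otimes\xi-\frac1p|\xi|^pI$ \cite{DMS}.
\item[(e)] If $W>0$ is $p$-harmonic in a punctured ball about $0$ and $W\to\infty$ at $0$, then there is $a>0$ such that $W-a|x|^{-\beta}=o(|x|^{-\beta})$ and $\nabla(W-a|x|^{-\beta})=o(|x|^{-\beta-1})$ \cite{Se,KiVe}.
\end{itemize}

Until the end of Subsection \ref{S31}, $u\in C^1(\Omega)$ is any positive solution of $-\Delta_pu=f(u)$ in $\Omega$, with no boundary condition. We assume $H_1)$--$H_3)$ and the following consequence of $H_4)$:
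\begin{equation}\label{alt}
N<p^2\qquad\text{or}\qquad\Gamma(\infty)=\infty .
\end{equation}

\subsection{Elementary bounds.}
Let
\[
d(x)=\dist(x,\partial\Omega),\qquad m(x)=\inf_{B(x,d(x)/2)}u .
\]

\begin{lemma}\label{Lm}
\begin{itemize}
\item[i)] $m(x)\approx m(z)$ whenever $|x-z|\le d(x)/2$.
\item[ii)] $m\le C_\delta$ in $\{d\ge\delta\}$.
\item[iii)] For each $s_1>0$ we have $uf(u)+F(u)\le Cd^{1-p}u^p$ in $\{u\le s_1\}$.
\end{itemize}
\end{lemma}

\begin{proof}
The balls defining $m(x)$ and $m(z)$ overlap in a fixed proportion of each, so i) follows from (b). By $H_2)$ we can fix $\phi\ge0$ in $C_c^1(\Omega)$ with $\int|\nabla\phi|^p<\lambda\int\phi^p$ for some $\lambda<\liminf_{s\to\infty} f(s)/s^{p-1}$. Then (c) bounds the minimum of $u$ on the support of $\phi$, and ii) follows from i).

Part iii) is clear if $f(s)/s^{p-1}$ is bounded near $0$. Otherwise this quotient tends to $\infty$. Fix $x_0\in\Omega$. By (b), $u\le Cm(x_0)$ on half of $B(x_0,d(x_0)/2)$, so (c) forces $m(x_0)\ge c$. By i) and comparison with the fundamental solution in interior balls, $u\ge cd$ in $\Omega$. This gives iii).
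\end{proof}

\subsection{A modified primitive.}
Since $G$ has no sign on $(0,s_0)$, we change $F$ on a bounded interval.

\begin{lemma}\label{LPhi}
There are $s_1\ge s_0$ and a continuous, piecewise $C^1$ function $\Phi\ge0$, equal to $F$ on $[s_1,\infty)$, such that
\[
g(s):=p^*\Phi(s)-p's\Phi'(s)+\frac{sf(s)}{p-1}
\]
satisfies $\Phi+s|\Phi'|+sf\le Cg$ and $g\le C(s^p+sf)$ on $(0,s_1)$. On $[s_1,\infty)$ we have $g=G$.
\end{lemma}

\begin{proof}
If $N<p^2$, take $s_1=s_0$ and $\Phi=F(s_0)(s/s_0)^p$ below $s_0$. There $g=p'(\gamma-p)\Phi+sf/(p-1)$, and $\gamma>p$.

Suppose $\Gamma(\infty)=\infty$, and let $J(s)=\int_{s_0}^sf(t)t^{-\gamma}dt$. Since $(J/p-s^{-\gamma}F)'=\Gamma'/p'$, for large $s_1$ the number $\lambda=s_1^{-\gamma}F(s_1)/J(s_1)$ is less than $1/p$. Take $\Phi=0$ on $(0,s_0]$ and $\Phi=\lambda s^\gamma J$ on $[s_0,s_1]$. Then $g=sf/(p-1)$ on the first interval, and $g=p'(1/p-\lambda)sf\ge c$ on the second.
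\end{proof}

\subsection{A differential identity.}
Define
\begin{gather*}
y=u^{-1/\beta},\qquad \ell=-\nabla u/u,\qquad q=y^p|\ell|^p=u^{-p_*}|\nabla u|^p,\qquad X=y^pA(\ell)=-u^{-\gamma}A(\nabla u),\\
b=u^{-p_*}(p^*\Phi-uf),\qquad b_1=u^{-p_*}(p^*\Phi-u\Phi'),\qquad b_2=u^{-p_*}g=p'(b_1-b/p),\\
P=\gamma q+p^*u^{-p_*}\Phi,\qquad \sigma=b_2\,\mathbf 1_{\{u<s_1\}},
\end{gather*}
where $f,\Phi,g$ are evaluated at $u$ and $\Phi'$ is the right derivative. The equation becomes
\[
\dv X=u^{-\gamma}f+\gamma q=P-b .
\]
By (a), $X$ and $P$ are continuous and belong to $W^{1,2}_{loc}$. With $(DX)_{ij}=\partial_jX_i$, put
\[
E=DX-\frac{\dv X}NI,\qquad Y=u^{p_*}\Big(E+\frac{N-1}NbI\Big)X,\qquad \cE=|E|^2+b^2+b_1^2+b_2q .
\]
On $\{u\ge s_1\}$, by $H_3)$, we have $0\le b=b_1=b_2\le p^*u^{-p_*}\Phi\approx u^{-\gamma}f$. On $\{u<s_1\}$, Lemma \ref{LPhi} bounds $|b|$, $|b_1|$, $u^{-p_*}\Phi$ and $u^{-\gamma}f$ by $C\sigma$. Therefore
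\begin{gather}
P\le C(\dv X+\sigma),\qquad \dv X+|b|+|b_1|+b_2\le C(P+\sigma),\label{size}\\
|\nabla y|\le CP^{1/p},\qquad|\ell|\le CP^{1/p}/y,\qquad|X|\le CP^{1/p'}y,\qquad u^{p_*}=y^{-N-\beta}.\label{size2}
\end{gather}
We shall often replace $u$ by $u(x_1+\rho x)/\mu$, rescaling $f$, $\Phi$ and $s_1$ accordingly. This multiplies $P$ and $\sigma$ by $\rho^p\mu^{p/\beta}$ and $y$ by $\mu^{1/\beta}$. It changes none of the constants in this subsection.

\begin{lemma}\label{Lid}
We have
\begin{align}
\nabla P&=p^*\big(E+(b_1-b/N)I\big)^T\ell,\label{gradP}\\
\dv Y&=u^{p_*}\Big[\tr E^2+\frac{N-1}N\big(b\,u^{-\gamma}f+\gamma b_2q\big)\Big]\quad\text{in }\mathcal D'.\label{divY}
\end{align}
Moreover, almost everywhere,
\begin{gather}
|\nabla P|\le C|\ell|\,\cE^{1/2},\qquad|Y|\le Cu^{p_*}|X|\,\cE^{1/2},\label{upper}\\
\dv Y\ge u^{p_*}(c\,\cE-C\sigma^2),\qquad\nabla P\cdot Y\ge-C\sigma u^{p_*}\cE.\label{lower}
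\end{gather}
\end{lemma}

\begin{proof}
We have $q=u^{p^*/N}|X|^{p'}$ and $\ell=u^{p^*/N}|X|^{p'-2}X$. Hence
\[
\gamma\nabla q=p^*(DX)^T\ell-\frac{p^*}N\gamma q\,\ell=p^*E^T\ell+\frac{p^*}Nu^{-\gamma}f\,\ell .
\]
Adding $\nabla(p^*u^{-p_*}\Phi)=p^*u^{-p_*}(p_*\Phi-u\Phi')\ell$ and using $p_*=p^*-p^*/N$ gives \eqref{gradP}.

By mollification, every continuous $W^{1,2}_{loc}$ field satisfies
\begin{equation}\label{null}
\dv\big((DX)X-(\dv X)X\big)=\tr(DX)^2-(\dv X)^2=\tr E^2-\tfrac{N-1}N(\dv X)^2 .
\end{equation}
Now $Y=u^{p_*}\big((DX)X-(\dv X)X+\frac{N-1}NPX\big)$ and $\nabla u^{p_*}=-\frac{N-1}Np^*u^{p_*}\ell$. Thus
\[
u^{-p_*}\dv Y=\tr E^2+\tfrac{N-1}N\Big[b\dv X+X\cdot\nabla P-p^*\ell\cdot\big(E+\tfrac{N-1}NbI\big)X\Big].
\]
By \eqref{gradP} and $\ell\cdot X=q$, the bracket equals $b\dv X+p^*(b_1-b)q=b\,u^{-\gamma}f+\gamma b_2q$. This is \eqref{divY}, and \eqref{upper} is immediate.

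On $\{\nabla u=0\}$ we have $DX=0$ a.e. Elsewhere $u\in W^{2,2}_{loc}$ and $X=A(\nabla v)$, with $v=\frac{N-p}pu^{-p/(N-p)}$. So $DX=|\nabla v|^{p-2}\mathcal A\,D^2v$, where $\mathcal A=I+(p-2)e\otimes e$ and $e=\ell/|\ell|$. It follows that $E=\mathcal A^{1/2}\Sigma\mathcal A^{-1/2}$ with $\Sigma$ symmetric. Hence
\begin{equation}\label{coer}
\tr E^2\ge c|E|^2,\qquad\text{and likewise}\qquad\tr(DX)^2\ge c|DX|^2 .
\end{equation}
Together with the bounds preceding \eqref{size}, this gives the first inequality in \eqref{lower}. Finally, $e$ is an eigenvector of $\mathcal A$ and is parallel to $\ell$ and $X$, so
\[
\nabla P\cdot Y=p^*u^{p_*}q\,\big(\Sigma e+(b_1-\tfrac bN)e\big)\cdot\big(\Sigma e+\tfrac{N-1}Nb\,e\big)\ge-\tfrac{p^*}4u^{p_*}q\,(b_1-b)^2 .
\]
Since $|b_1-b|\le C\sigma$ and $\sigma q\le\cE$, the second inequality follows.
\end{proof}

From now on we fix an integer $n>N+\beta$.

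\begin{lemma}\label{Lcac}
\begin{itemize}
\item[i)] If $P,\sigma,y\le M$ in $B_{4R}$, then $\int_{B_{3R}}\cE\le C_M(R^N+R^{N-2})$.
\item[ii)] There is a constant $C_1$ with the following property. Let $\tau>0$ and $\chi=(P-\tau)_+$. Let $\eta\ge0$ be continuous and of class $W^{1,2}_{loc}$ in a neighbourhood of $\{P\ge\tau\}$. Suppose that $\{\eta\chi\ne0\}$ is relatively compact in the domain of $u$, and that $C_1\sigma\le\tau$ on this set. Then
\[
\int\eta\chi^nu^{p_*}\cE\le C\int_{\{P>\tau\}}\big(\eta\sigma^nu^{p_*}\cE+\chi^n|\nabla\eta\cdot Y|\big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
i) Test \eqref{null} with the square of a cut-off function, and use \eqref{coer}, \eqref{size} and \eqref{size2}.

ii) For $C_1$ large, at the points where $u<s_1$ and $P\ge C_1\sigma$ we have $q\ge cP\ge cC_1\sigma$, and so $\sigma^2\le C\cE/C_1$. Hence $\dv Y\ge cu^{p_*}\cE$ where $\eta\chi\ne0$. Since $Y\in L^2_{loc}$ and $\dv Y\in L^1_{loc}$, we may test with $\eta\chi^n$. By \eqref{lower},
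\[
c\int\eta\chi^nu^{p_*}\cE\le C\int\eta\chi^{n-1}\sigma u^{p_*}\cE+\int\chi^n|\nabla\eta\cdot Y| .
\]
Young's inequality concludes the proof.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

\subsection{Interior estimates.}\label{S31}

\begin{proposition}\label{Pgrad}
Suppose that $u\ge m_0>0$ and $\sigma\le\Lambda R^{-p}y^p$ in a ball $\overline B_R(x_0)\subset\Omega$. Then $P(x_0)\le C_\Lambda R^{-p}m_0^{-p/\beta}$.
\end{proposition}

For $f(s)=s^{p^*-1}$ one can take $\Phi=F$ and $\sigma=0$. The estimate then contains the inequality $u(x_0)m_0^{p-1}\le CR^{p-N}$ of \cite{Zh}, here obtained without any classification theorem.

\begin{proof}
Normalize $m_0=1$ and write $R^pP(x_0)=(8L)^p$. We show that $L$ cannot be large.

\step{Step 1 - Rescaling.}
We select a point as in the doubling method of \cite{PQS}. Let $x_1$ maximize $(R-|x-x_0|)^pP(x)$. Then $P\le2^pP(x_1)$ in the ball about $x_1$ of radius $(R-|x_1-x_0|)/2$. Rescale around $x_1$ by $\rho=P(x_1)^{-1/p}\le R/(8L)$. We obtain a solution with
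\[
P(0)=1,\qquad\text{and}\qquad P\le2^p,\quad y\le1,\quad\sigma\le Cy/L\quad\text{in }B_{4L}.
\]
There $|\nabla y|\le C$ and $|X|\le Cy$. By Lemma \ref{Lcac} i), $\int_{B_{3L}}\cE\le CL^N$.

\step{Step 2 - Cutting off at the centre.}
On $\{P>1/8\}$ let $\zeta(x)=x-NX/P$. (For an Aubin--Talenti profile, $\zeta$ is constant and equal to its centre.) We have $|\zeta-x|\le C$ and
\[
D\zeta=\frac{bI-NE}P+\frac N{P^2}X\otimes\nabla P,\qquad\text{so that}\qquad|D\zeta|\le C\cE^{1/2}
\]
by \eqref{size2} and \eqref{upper}. Let $\eta_0$ be a cut-off function equal to $1$ in $B_{2L}$, supported in $B_{5L/2}$, with $|\nabla\eta_0|\le C/L$. Apply Lemma \ref{Lcac} ii) with $\tau=1/4$ and $\eta=\eta_0(\zeta)^n$. Since
\[
|\nabla\eta\cdot Y|\le C\eta_0(\zeta)^{n-1}\,\frac yL\,u^{p_*}\cE
\]
and $\chi$ is bounded, Young's inequality gives
\[
\int\eta\chi^nu^{p_*}\cE\le CL^{-n}\int_{B_{3L}}y^{n-N-\beta}\cE\le CL^{N-n}.
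\]
For $w=(P-1/2)_+$, we deduce from \eqref{size2} and \eqref{upper} that
\begin{equation}\label{Morrey}
\int_{B_L}y^{2-N-\beta}|\nabla w|^2\le CL^{N-n}.
\end{equation}

\step{Step 3 - Comparison of averages.}
Let $y_0=y(0)$. Rescaling with $\rho=y_0$ and $\mu=u(0)$ leaves $P$ and $\sigma$ unchanged. The rescaled function is comparable to $1$ in a ball of fixed radius, and there $\nabla u$, $f(u)$ and $\Phi'(u)$ are bounded, by \eqref{size}. By (a), the rescaled $P$ is uniformly H\"older continuous. Thus $w\ge1/4$ in $B_{\eps y_0}$ for a fixed $\eps>0$.

If $\eps y_0\le r\le L$, then $y\le Cr$ in $B_r$. By \eqref{Morrey} and Poincar\'e's inequality, the averages of $w$ over $B_r$ and $B_{r/2}$ differ by at most $Cr^{\beta/2}L^{(N-n)/2}$. Summing over dyadic radii, the average of $w$ over $B_L$ is at least $\frac14-CL^{(N+\beta-n)/2}$. On the other hand,
\[
\int_{B_L}w\le C\int_{B_L}(\dv X+\sigma)\le CL^{N-1}.
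\]
These two bounds are incompatible for large $L$.
\end{proof}

By Lemmas \ref{Lm} iii) and \ref{LPhi},
\begin{equation}\label{sigma}
\sigma\le Cd^{1-p}y^p\qquad\text{in }\Omega .
\end{equation}
So Proposition \ref{Pgrad} applies in every ball $B(x,d(x)/2)$. Using Lemma \ref{Lm} iii) again for $F$, we obtain in $\Omega$
\begin{equation}\label{grad}
P\le Cd^{-p}m^{-p/\beta},\qquad|\nabla y|\le\frac{Cm^{-1/\beta}}d,\qquad|\nabla u|^p+F(u)\le C\Big(\frac md\Big)^p\Big(\frac um\Big)^{p_*}.
\end{equation}

\begin{lemma}\label{Lsmall}
There is a constant $\kappa>1$ with the following property. Let $x_0\in\Omega$, $R=d(x_0)/8$ and $m_0=m(x_0)$, and consider balls centred at $x_0$. Let $\mathcal R$ be the set of $r\in(0,2R)$ such that $\max_{\partial B_r}u\ge\kappa m_0$. Then $|\mathcal R|\le R/4$, and:
\begin{itemize}
\item[i)] there is a Lipschitz function $0\le\psi\le1$, equal to $1$ in $B_R$ and to $0$ outside $B_{2R}$, with $|\nabla\psi|\le2/R$ and $\nabla\psi=0$ a.e.\ in $\{u\ge\kappa m_0\}$;
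\item[ii)] $|\{u>t\}\cap B_R|\le CR^N(m_0/t)^\gamma$ for $t\ge2\kappa m_0$.
\end{itemize}
\end{lemma}

\begin{proof}
By the bound for $\nabla y$ in \eqref{grad},
\begin{equation}\label{ball}
x\in B_{2R},\quad u(x)\ge t\ge m_0\quad\Longrightarrow\quad u\ge\tfrac34t\ \text{ in }B\big(x,cR(m_0/t)^{1/\beta}\big).
\end{equation}
Take a maximal disjoint family of balls of radius $\rho=cR\kappa^{-1/\beta}$ centred in $\{u\ge\kappa m_0\}\cap B_{2R}$, and let $j$ be their number. Fix $t'\in((N-1)/\beta,\gamma)$. By (b), $j\rho^N\kappa^{t'}\le CR^N$. The doubled balls cover the set, so
\[
|\mathcal R|\le4j\rho\le CR\kappa^{(N-1)/\beta-t'}\le R/4
\]
for $\kappa$ large. For i), put $I=(R,2R)\setminus\mathcal R$ and $\psi(x)=|I\cap(|x-x_0|,\infty)|/|I|$.

For ii), take $r\in I$. By \eqref{grad}, $\int_{B_r}f(u)\le\int_{\partial B_r}|\nabla u|^{p-1}\le CR^{N-p}m_0^{p-1}$. Test the equation in $B_r$ with $\min\{(u-t/2)_+,t/2\}$. Sobolev's inequality gives $t^p|\{u>t\}\cap B_r|^{1-p/N}\le CtR^{N-p}m_0^{p-1}$.
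\end{proof}

\begin{proposition}\label{Pint}
For every $\delta>0$ there is $C$ with the following property. If $d(x_0)\ge\delta$ and $u(x_0)\ge C$, then the maximum $M$ of $u$ over some closed ball centred at $x_0$ satisfies
\[
K(M/2)\ge1/C,\qquad1+\Gamma(M/2)\le CK(M/2)^\theta .
\]
In particular, $H_4)$ implies $u\le C_\delta$ in $\{d\ge\delta\}$.
\end{proposition}

\begin{proof}
We keep the notation of Lemma \ref{Lsmall} and let the constants depend on $\delta$. Thus $R\approx1$, $m_0\le C$ and $t_0:=\max\{\kappa m_0,s_1\}\le C$. Fix $r\in(R/2,R)\setminus\mathcal R$, put $B=B_r$, and let $M=\max_{\overline B}u$. We may assume $M\ge4t_0$. Note that $u<t_0$ on $\partial B$.

Test the equation in $B$ with $(u-M/2)_+$. Sobolev's inequality and \eqref{ball} give the first inequality below, and Lemma \ref{Lsmall} ii) with $H_3)$ gives the second:
\begin{equation}\label{mass}
cm_0^{p-1}\le\int_{B\cap\{u>M/2\}}f(u)\le C\frac{F(M)}M\Big(\frac{m_0}M\Big)^\gamma .
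\end{equation}
Hence $K(M/2)\approx K(M)\ge cm_0^{-p/\beta}\ge c$.

Next test the first inequality in \eqref{lower} with $\psi^2$. Where $\nabla\psi\ne0$ we have $u\approx m_0$ and $|X|\le Cm_0^{-p/\beta}$. With \eqref{upper} and \eqref{sigma}, this yields
\[
\int\psi^2u^{p_*}\cE\le Cm_0^{p-p/\beta}+C\int_{B_{2R}\cap\{u<s_1\}}u^{p-p/\beta}\le C\big(m_0^{p-p/\beta}+m_0^{p-1}\big).
\]
The last step uses $u\ge m_0$ if $p-p/\beta\le0$, and otherwise (b) with exponent $\min\{p-p/\beta,p-1\}$.

On $\{u>t_0\}$ we have $u^{p_*}\cE\ge G(u)q=\Gamma'(u)|\nabla u|^p$. Testing the equation in $B$ with $\Gamma(\max\{u,t_0\})-\Gamma(t_0)$ and using \eqref{mass}, we get
\[
\int_Bu^{p_*}\cE\ge\int_{B\cap\{u>t_0\}}\big(\Gamma(u)-\Gamma(t_0)\big)f(u)\ge cm_0^{p-1}\big(\Gamma(M/2)-\Gamma(t_0)\big).
\]
Since $1-p/\beta=p-\gamma$, we conclude that $1+\Gamma(M/2)\le C(1+m_0^{p-\gamma})$. If $N\ge p^2$ the right-hand side is bounded. If $N<p^2$ it is at most $Cm_0^{p-\gamma}=C(m_0^{-p/\beta})^\theta\le CK(M/2)^\theta$.
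\end{proof}

\subsection{Estimates near the boundary.}
From here on $u$ solves \eqref{P}. Fix $r_0>0$ so small that $d$ is $C^2$ in $\{d\le4r_0\}$ and normal coordinates are available there. Let $\pi(x)$ be the boundary point nearest to $x$. Comparison with the fundamental solution in $B(x,d)\setminus B(x,d/2)$ gives
\begin{equation}\label{Hopf}
m(x)/d(x)\le C|\nabla u(\pi(x))| .
\end{equation}
Two points at distance comparable to $r$ from $\partial\Omega$ are joined by a Harnack chain whose length is logarithmic in their distance divided by $r$. So Lemma \ref{Lm} i) provides an exponent $a_0$, independent of $\delta\in(0,1)$, such that
\begin{equation}\label{chain}
m(x)\le C_\delta(1+|x-z|/r)^{a_0}m(z)\qquad\text{if }r\le r_0,\ \ d(z)=r,\ \ \delta r\le d(x)\le2r .
\end{equation}

Cover $\Omega$ by balls $B(x_j,d(x_j)/8)$ whose doubles have bounded overlap, and let $\psi_j$ be the corresponding functions of Lemma \ref{Lsmall} i). Define
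\[
\Psi=\sum_j\psi_jx_j\Big/\sum_j\psi_j .
\]
Then, for a constant $\kappa_1$,
\begin{equation}\label{Psi}
|\Psi(x)-x|\le d(x)/3,\qquad|D\Psi|\le C,\qquad D\Psi=0\ \text{ a.e.\ in }\{u\ge\kappa_1m\}.
\end{equation}
In particular $\Psi$ extends to a Lipschitz map of $\overline\Omega$ that is the identity on $\partial\Omega$.

\begin{lemma}\label{LRellich}
If $d(z)=r\le r_0$ and $x_0=\pi(z)$, then
\[
r\int_{\partial\Omega\cap B_r(x_0)}|\nabla u|^p+\int_{\Omega\cap B_r(x_0)}(m/d)^p\le Cr^{N-p}m(z)^p .
\]
\end{lemma}

\begin{proof}
Let $\omega(x)=(1+|x-x_0|/r)^{-pa_0-N-1}$, and set
\[
I_1=r\int_{\partial\Omega}\omega|\nabla u|^p,\qquad I_2=\int_{\{d<2r\}}\omega\,(m/d)^p .
\]
Let $\xi=\xi_0\circ\Psi$, where $\xi_0=-\omega(1-d/r)_+\nabla d$. On $\partial\Omega$ we have $\xi=\omega\nu$ and $T\nu=\frac1{p'}|\nabla u|^p\nu$, where $\nu$ is the outer normal. So (d) gives $I_1=p'r\int_\Omega T:D\xi$.

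By \eqref{Psi}, $|D\xi|\le C\omega/r$, and $D\xi$ vanishes a.e.\ outside $\{d<2r,\ u<\kappa_1m\}$. On this set $|T|\le C(m/d)^p$ by \eqref{grad}. Hence $I_1\le CI_2$.

Now split $I_2$ at $d=\delta r$. Using \eqref{Hopf} in the layer $d<\delta r$ and \eqref{chain} in the rest, we get
\[
I_2\le C\delta I_1+C_\delta r^{N-p}m(z)^p .
\]
Since $I_1$ is finite, choosing $\delta$ small proves the lemma.
\end{proof}

Taking $r=r_0$ and using Lemma \ref{Lm} ii), we find $\int_{\partial\Omega}|\nabla u|^p\le C$. Integrating \eqref{Hopf} over $B(x,d(x)/4)$ then gives $m^pd^{N-p}\le Cd$ in $\{d\le r_0\}$. Where $u\ge s_1$ we have $uf+F+\Phi\le Cu^{p^*}$, and $d^pm^{p^*-p}=(m^pd^{N-p})^{p/(N-p)}$. Together with Lemmas \ref{Lm} iii) and \ref{LPhi}, this shows that for every $k>1$
\begin{equation}\label{smallpot}
uf(u)+F(u)+\Phi(u)\le C_k\,d^{\eps_0-p}u^p\qquad\text{in }\{d\le r_0,\ u\le km\},
\end{equation}
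where $\eps_0=\min\{1,p/(N-p)\}$. It remains to exclude peaks near the boundary.

\begin{proposition}\label{Pbdry}
There are $\delta,C>0$ such that every solution of \eqref{P} satisfies $u\le Cm$ in $\{d<\delta\}$.
\end{proposition}

\begin{proof}
Suppose not. Then there are solutions $u_k$ and points tending to $\partial\Omega$ at which $u_k/m_k\to\infty$.

\step{Step 1 - Blow-up at a lowest peak.}
By (b) there is $\kappa_0\ge3$ such that $u(x)<\kappa_0m(x)$ whenever $d(x)^pf(u)\le u^{p-1}$ in $B(x,\frac34d(x))$. For fixed $k$, since $u_k\in C^1(\overline\Omega)$ and $\nabla u_k\ne0$ on $\partial\Omega$, the upper limit of $u_k/m_k$ at the boundary is at most $2$. Hence
\[
d_k=\min\{d(x):u_k(x)\ge\kappa_0m_k(x)\}
\]
is positive and is attained at some $x_k$. Moreover $d_k\to0$. By \eqref{smallpot} and the choice of $\kappa_0$, the ratio $u_k/m_k$ is not uniformly bounded in $B(x_k,\frac34d_k)$.

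Consider all subsequences and all points $z_k$ such that $u_k(z_k)/m_k(z_k)\to\infty$ and $d(z_k)/d_k$ converges. The infimum of these limits lies in $[1,2]$, and it is attained, by a diagonal argument. Fix a sequence attaining it, and put $r_k=d(z_k)\to0$. By minimality,
\begin{equation}\label{lowest}
u_k\le C_\lambda m_k\quad\text{in }\{d\le\lambda r_k\},\qquad\text{for each }\lambda<1 .
\end{equation}

Choose coordinates with $\pi(z_k)=0$ and $z_k=r_ke_N$, and set $W_k(x)=u_k(r_kx)/m_k(z_k)$. The rescaled domains converge to $\R^N_+=\{(x',x_N):x_N>0\}$. By \eqref{grad} and Lemma \ref{Lm} i), along a subsequence $W_k^{-1/\beta}$ converges locally uniformly in $\R^N_+$ to $W^{-1/\beta}$, where $W:\R^N_+\to(0,\infty]$ is continuous.

The set of poles $S=\{W=\infty\}$ contains $e_N$, and by \eqref{lowest} it lies in $\{x_N\ge1\}$. It is locally finite. Indeed, by \eqref{ball} each pole contributes at least $ct^{-\gamma}$ to $|\{W_k>t\}|$, for $t$ large and then $k$ large, and Lemma \ref{Lsmall} ii) bounds the total. Off $S$, by \eqref{smallpot} and (a), the convergence is $C^1_{loc}$ and $W$ is $p$-harmonic. Passing to the limit in (d), we get
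\begin{equation}\label{force}
\int_{\partial B_r(e_N)}T_0(\nabla W)\nu=0\qquad\text{for small }r>0 .
\end{equation}

Let $\fm(x')$ be the infimum of $W$ over $B((x',1),1/2)$. By \eqref{chain}, $\fm$ and $1/\fm$ grow at most polynomially. By Lemma \ref{Lm} i) and \eqref{grad}, for each $\eps>0$,
\begin{equation}\label{mid}
W\ge c_\eps\fm,\qquad|\nabla W|^p\le C_\eps\fm^{-p/\beta}W^{p_*}\qquad\text{for }\eps\le x_N\le2 .
\end{equation}
By \eqref{lowest}, \eqref{grad} and Lemma \ref{LRellich}, for large $k$ the extension of $W_k$ by zero has $W^{1,p}$ norm at most $C\fm(x')$ in $B((x',0),1/4)$. So $W$ has zero trace on $\{x_N=0\}$, and its odd extension is $p$-harmonic near that plane. With (a), \eqref{lowest} and \eqref{mid}, this gives
\begin{equation}\label{low}
|\nabla W|\le C_\lambda\fm,\qquad W\le C_\lambda\fm\,x_N\qquad\text{for }0\le x_N\le\lambda<1 .
\end{equation}

\step{Step 2 - Reflection.}
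Fix $\lambda\in(1/2,1)$, and let $V(x)=W(x',2\lambda-x_N)$ in the strip $0<x_N<\lambda$. All integrals in this step are over the strip. By \eqref{mid} and \eqref{low}, $V\ge c\fm$, and on $\{V<W\}$ both $V$ and $W$ are $p$-harmonic with gradients at most $C\fm$.

For $1\le t\le2$, the function $w_t=(W-tV)_+$ is locally Lipschitz and vanishes on the boundary of the strip. Put $\bar p=\max\{p,2\}$ and
\[
J(t,L)=\int_{\{w_t>0,\ |x'|<L\}}\fm^p .
\]
Test the equations of $W$ and $tV$ with $w_t$ times a cut-off function of $x'$ at scale $L$. For $|\xi|,|\xi'|\le C\fm$ we have $(A(\xi)-A(\xi'))\cdot(\xi-\xi')\ge c\fm^{p-\bar p}|\xi-\xi'|^{\bar p}$. Using also Poincar\'e's inequality on vertical segments, we get
\[
\int_{\{|x'|<L\}}\fm^{p-\bar p}w_t^{\bar p}\le C\int_{\{|x'|<L\}}\fm^{p-\bar p}|\nabla w_t|^{\bar p}\le\frac CLJ(t,2L).
\]
If $t'>t$, then $w_t\ge c(t'-t)\fm$ on $\{w_{t'}>0\}$. Hence $J(t',L)\le C(t'-t)^{-\bar p}L^{-1}J(t,2L)$.

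Iterating $j$ times between $1$ and $t>1$ gives $J(t,L)\le C_{j,t}L^{-j}J(1,2^jL)$. Since $J(1,\cdot)$ grows polynomially, for large $j$ the right-hand side tends to $0$ as $L\to\infty$. So $W\le tV$ for every $t>1$. Letting $t\to1$ and then $\lambda\to1$, we obtain
\[
W(x)\le\overline W(x):=W(\bar x)\quad\text{for }0<x_N<1,\qquad\text{where }\bar x=(x',2-x_N).
\]

\step{Step 3 - $W=\overline W$ near $e_N$.}
Write $x=e_N+r\vartheta$ with $|\vartheta|=1$. Let $w=\overline W-W$, which is odd in $\vartheta_N$ and nonnegative for $\vartheta_N<0$. By (e), both $\nabla W$ and $\nabla\overline W$ equal $-a\beta r^{-\beta-1}(\vartheta+o(1))$ as $r\to0$. So on small dyadic annuli $w$ solves linear equations in divergence form whose rescaled coefficients are uniformly elliptic and uniformly H\"older continuous.

Suppose that $w$ does not vanish identically near $e_N$. By the strong maximum principle, for small $r$,
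\[
\varphi(r):=-\int_{S^{N-1}}w(e_N+r\vartheta)\,\vartheta_N\,d\vartheta>0 .
\]
A nonnegative solution that vanishes on a flat piece of the boundary is locally bounded, up to that piece, by a multiple of its value at an interior point \cite{CFMS}. With the Harnack inequality and Schauder estimates, this gives $r|\nabla w|\le C\varphi(r)$ on $\partial B_r(e_N)$.

Both $W$ and $\overline W$ satisfy \eqref{force}. Subtract the two $e_N$ components. The derivative of $\xi\mapsto T_0(\xi)\vartheta\cdot e_N$ at $\xi=-\vartheta$, in the direction $\nabla w$, is $-(p-2)\vartheta_N\partial_rw-\partial_Nw$. Therefore
\[
\int_{S^{N-1}}\big((p-2)\vartheta_N\partial_rw+\partial_Nw\big)\,d\vartheta=o(\varphi(r)/r).
\]
Since $\vartheta_N$ is a spherical harmonic with eigenvalue $N-1$, this reads
\[
(p-1)r\varphi'+(N-1)\varphi=o(\varphi).
\]
As $(N-1)/(p-1)=\beta+1$, we get $\varphi(r)=r^{-\beta-1+o(1)}$. This contradicts $w=O(r^{-\beta})$.

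\step{Step 4 - The contradiction.}
Let $O$ be the open set of points with $0<x_N<2$ at which $W$ and $\overline W$ are both finite and have nonzero gradient. Let $U$ be the component of $O$ that contains a punctured neighbourhood of $e_N$. It is invariant under $x\mapsto\bar x$. By Step 3 and analyticity, $W=\overline W$ in $U$. Comparing \eqref{mid} with \eqref{low}, we see that $U\subset\{c\le x_N\le2-c\}$.

Let $x\in\partial U$. If $W(x)=\infty$, then $x$ and $\bar x$ are both poles. So $x_N=1$, and by (e) a punctured neighbourhood of $x$ lies in $U$. Otherwise $\nabla W(x)=\nabla\overline W(x)$ and $x\notin O$, so that $\nabla W(x)=0$. Thus $U'=U\cup(S\cap\partial U)$ is open, and on $\partial U'$ the function $W$ is finite and $\nabla W=0$.

Let $P_k$, $\sigma_k$, $y_k$, $\Psi_k,\dots$ be the objects attached to $W_k$. Locally in $\R^N_+$, the $P_k$ are uniformly bounded by \eqref{grad}, and $\sigma_k\le Cr_ky_k^p$ by \eqref{sigma}. By \eqref{smallpot}, $P_k\to P_\infty=\gamma W^{-p_*}|\nabla W|^p$ locally uniformly off $S$.

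Fix $\tau>0$ and $L\ge1$. Let $\eta_0$ be a cut-off function of $x'$, equal to $1$ for $|x'|\le2L$ and to $0$ for $|x'|\ge3L$, with $|\nabla\eta_0|\le C/L$. For large $k$ we have $P_k<\tau$ near $\partial U'\cap\{|x'|\le5L\}$. So Lemma \ref{Lcac} ii) applies with $\eta=\mathbf 1_{U'}\,\eta_0(\Psi_k)^2$. The term containing $\sigma_k^n$ tends to $0$, by Lemma \ref{Lcac} i) and $n>N+\beta$.

Put $\omega(x')=\fm^{(N+\beta-2)/\beta}$. For large $k$, in $U'\cap\{|x'|<4L\}$ we have $y_k^{2-N-\beta}\ge c\omega$. By \eqref{Psi} we also have $y_k^{2-N-\beta}\le C\omega$ wherever $D\Psi_k\ne0$. These constants are independent of $L$ and $\tau$. Using \eqref{size2}, \eqref{upper} and Young's inequality, we obtain
\[
\int_{U'\cap\{|x'|<L\}}\omega\,(P_k-\tau)_+^nP_k^{-2/p}|\nabla P_k|^2\le\frac C{L^2}\int_{U'\cap\{|x'|<4L\}}\omega P_k^{n+2/p'}+o(1).
\]
Apply Poincar\'e's inequality on the vertical segments $0<x_N<2$ to the function
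\[
\mathbf 1_{U'}\int_0^{P_k}(s-\tau)_+^{n/2}s^{-1/p}\,ds .
\]
Then let $k\to\infty$ and afterwards $\tau\to0$. The result is
\[
J_1(L)\le CL^{-2}J_1(4L),\qquad\text{where}\quad J_1(L)=\int_{U\cap\{|x'|<L\}}\omega P_\infty^{n+2/p'} .
\]
By \eqref{mid}, $J_1$ grows at most polynomially, so iteration gives $J_1\equiv0$. This is absurd, because $P_\infty>0$ in $U$.
\end{proof}

\subsection{Conclusion.}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $M=\max_{\overline\Omega}u$. By Proposition \ref{Pbdry} and \eqref{smallpot}, $-\Delta_pu\le CM^{p-1}d^{\eps_0-p}$ in a fixed neighbourhood of $\partial\Omega$. Let $\tau=\min\{1/2,\eps_0/(p-1)\}$. For small $d$,
\[
-\Delta_pd^\tau=\tau^{p-1}d^{\tau(p-1)-p}\big((1-\tau)(p-1)-d\,\Delta d\big)\ge cd^{\eps_0-p}.
\]
By comparison, $u\le\max_{\{d=\delta\}}u+CMd^\tau$ in $\{d<\delta\}$ for all small $\delta$, with $C$ independent of $\delta$. Fix $\delta$ such that $C\delta^\tau\le1/2$. Then $M\le2\max_{\{d\ge\delta\}}u$, which is bounded by Proposition \ref{Pint}.
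\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Since $F(s)/s^{p^*}\to0$, for $s\ge s_0$ we have
\begin{equation}\label{tail}
\frac{F(s)}{s^{p^*}}=\int_s^\infty t^{\gamma-p^*}\Gamma'(t)\,dt .
\end{equation}
Hence $F(s)/s^\gamma\le\int_s^\infty\Gamma'$. By $H_2)$ and $\gamma\le p$, the left-hand side does not tend to $0$. So $\Gamma(\infty)=\infty$, which is $H_4)$ because $\theta=0$.
\end{proof}

\begin{example}\label{E1}
For \eqref{model} with any $\alpha>0$, hypotheses $H_1)$--$H_3)$ are clear, and l'H\^opital's rule gives $G(s)\approx F(s)/\ln s$ at infinity. Thus $\Gamma(s)\approx sK(s)/\ln s$. Since $K\to\infty$ and $\theta<1$, $H_4)$ holds.

Critical growth is also allowed. Let $f(s)=s^{p^*-1}+\lambda s^{t-1}$ with $\lambda>0$ and $p\le t<p^*$. Then $G$ is a positive multiple of $s^t$. So $H_4)$ holds for every such $t$ if $N\ge p^2$, and for $t>p^*-p'$ if $N<p^2$.
\end{example}

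\section{Proof of Theorem \ref{T3}}

Sufficiency follows from Theorem \ref{T1}, so suppose that $H_4)$ fails. Extend $f$ by zero to $s<0$. For $M>s_0$ let $u(r)$ be the radial solution with $u(0)=M$, that is,
\[
u(r)=M-\int_0^r\Big(\rho^{1-N}\int_0^\rho t^{N-1}f(u)\,dt\Big)^{1/(p-1)}d\rho .
\]
Let $R(M)\in(0,\infty]$ be its first zero. Since $f(M)>0$ and $f$ is locally Lipschitz, the integral equation is solved by contraction near $r=0$. For $r>0$ we have $u'<0$, so the differential equation is regular and the zero is transversal. Hence $R(\cdot)$ is continuous. By the intermediate value theorem, it suffices to prove that
\[
\liminf_{M\to\infty}R(M)=0<\limsup_{M\to\infty}R(M).
\]

\step{Step 1 - The lower limit is zero.}
Otherwise Proposition \ref{Pint}, applied at the centre of a fixed ball, gives $K(s)\ge c$ and $\Gamma(s)\le CK(s)^\theta$ for all large $s$. For $t\ge s$ we have $K(t)\le K(s)(t/s)^{p/(N-p)}$. Also $p^*-\gamma=N/(N-p)$. So \eqref{tail} and an integration by parts give
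\[
sK(s)\le Cs^{p^*-\gamma}\int_s^\infty\Gamma(t)\,t^{\gamma-p^*-1}dt\le CK(s)^\theta .
\]
Since $\theta<1$, this contradicts $K\ge c$.

\step{Step 2 - Choice of the initial values.}
Take $s_j\to\infty$ with $1+\Gamma(s_j)\le CK(s_j)^\theta$. By Fubini's theorem there is $M=M_j\in[s_j/2,s_j]$ such that
\begin{equation}\label{Fub}
\int_{M/2}^MG(t)(1-t/M)^{N/p'-1}dt\le C\int_{s_j/4}^{s_j}G\le CM^{p_*}\Gamma(s_j).
\end{equation}
Put $K_0=K(M)\approx K(s_j)$, $a=K_0^{-\beta/p}$ and $\mu=(a/M)^{1/\beta}$. Then $a\le C$ and $\mu\to0$, and
\[
F(M)=M^p\mu^{-p},\qquad a^p=F(M)\mu^{N+\beta},\qquad K_0^\theta=a^{p-\gamma}=aK_0 .
\]
Since $|G(t)|\le Ct^p$ for $t\le s_0$ and $\gamma>p$,
\begin{equation}\label{Gint}
\int_a^M|G(t)|\,t^{-p_*}dt\le Ca^{p-\gamma}.
\end{equation}
Integrating $(F/t^{p^*})'=-G/t^{p^*+1}$, we deduce that $K(t)\le K_0(t/M)^{p/(N-p)}+CaK_0/t$ for $a\le t\le M$. Hence there are $\eps\in(0,1/2)$ and $\Lambda_0\ge1$, independent of $j$, such that
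\begin{equation}\label{Ksmall}
K(t)\le K_0/4\qquad\text{for }\Lambda_0a\le t\le\eps M .
\end{equation}

\step{Step 3 - The upper limit is positive.}
Let
\[
Q=u^{-p_*}\Big(\frac{|u'|^p}{p'}+F(u)\Big),\qquad\Pi=r^Nu^{p_*}Q-\frac{N-p}pr^{N-1}u|u'|^{p-1}.
\]
Then $Q(0)=K_0$ and $\Pi(0)=0$, and the equation gives
\[
\Pi'=\frac{N-p}pr^{N-1}G(u),\qquad Q'=p_*u^{-p_*-1}|u'|\,r^{-N}\Pi .
\]
For $\Lambda\ge\Lambda_0$, let $[0,r_1]$ be the largest interval on which $u\ge\Lambda a$ and $|Q-K_0|\le K_0/2$. We work in this interval, with constants independent of $\Lambda$ and $j$.

As long as $u\ge\eps M$ we have $f(u)\approx F(M)/M$. Therefore
\[
|u'|\approx\frac M\mu\Big(\frac r\mu\Big)^{1/(p-1)},\qquad M-u\approx M\Big(\frac r\mu\Big)^{p'},
\]
and this range ends at $r\approx\mu$. Changing variables to $t=u(r)$ and using \eqref{Fub} and \eqref{Gint}, we get $|\Pi|\le C\min\{a^p,F(M)r^N\}$. So the variation of $Q$ over this range is at most
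\[
CK_0\int_0^Cs^{1/(p-1)}\min\{1,\mu^\beta s^{-N}\}\,ds=o(K_0)\qquad\text{as }j\to\infty .
\]

Once $u\le\eps M$, \eqref{Ksmall} gives $|u'|^p\approx K_0u^{p_*}$. So $(a/u)^{1/\beta}$ has derivative comparable to $1$, and $r\approx(a/u)^{1/\beta}$. Then $r^{N-1}dr\approx a^\gamma t^{-p_*}|dt|$, and \eqref{Gint} gives $|\Pi|\le Ca^p$ again. The variation of $Q$ over this range is at most
\[
Ca^{p-\gamma}\int_{\Lambda a}^\infty t^{-2}dt=CK_0/\Lambda .
\]

Fix $\Lambda$ large. For large $j$ we have shown that $|Q-K_0|\le K_0/4$ on $[0,r_1]$. Hence $u(r_1)=\Lambda a<\eps M$, and $R(M_j)\ge r_1\approx\Lambda^{-1/\beta}$. \qed

\begin{example}\label{E2}
Let $N<p^2$ and $f(s)=s^{p^*-1}h(s)$. Here $h$ is smooth and nonincreasing, and $h=1/j$ on $[2t_{j-1},t_j]$, where $t_0=0$, $t_1=1$ and $t_j\ge4t_{j-1}$. Then $G(s)=-\int_0^st^{p^*}h'(t)\,dt\ge0$ and $h(s/2)\le2h(s)$, so $f$ satisfies the hypotheses of Theorem \ref{T3}.

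The function $G$ is constant on $[2t_{j-1},t_j]$. So $\Gamma(t_j)$ is bounded in terms of $t_1,\dots,t_{j-1}$ alone, whereas $K(t_j)\ge t_j^{p/(N-p)}/(jp^*)$. If the $t_j$ grow fast enough, $H_4)$ fails. Thus $f$ is superlinear and $f(s)/s^{p^*-1}$ is nonincreasing with limit zero, yet the solutions of \eqref{P} are unbounded in every small ball.
\end{example}

\end{document}
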